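\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{sectsty}
\sectionfont{\centering}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\bb}{\mathbf b}
\newcommand{\rr}{\mathbf r}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{\textsc{On shapes of pure number fields of arbitrary degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}{\large\textsc{Abstract}}\end{center}
Let $n\geq 3$ and let $K=\Q(\sqrt[n]{a})$ run over the pure number fields of degree $n$, ordered by discriminant, with no further condition on the integer $a$. We determine the distribution of the lattice shapes of these fields. On division by $X^{1/(n-1)}(\log X)^{\varphi(n)/2-1}$, the counting measure of the shapes with discriminant at most $X$ converges to an explicit sum of Haar measures on orbits of a torus of dimension $\varphi(n)/2$. This answers a question of Bhargava and Harron for the family of pure fields, where the answer was known for $n$ prime and for $n=4,6$. We also find the limit law of the successive minima, and show that a pure field of odd degree is determined by its shape among all number fields of that degree.

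\section{\textsc{Introduction and Statement of Results}}

The ring $A_K$ of algebraic integers of a number field $K$ of degree $n$ is a lattice with respect to the inner product $\langle x,y\rangle=\frac1n\sum_\tau\tau(x)\overline{\tau(y)}$, where $\tau$ runs over the embeddings of $K$ into $\mathbb C$. The discriminant $d_K$ records only its volume. A finer invariant is the \emph{shape} $\sh(K)$, which is the similarity class of the projection $A_K^\perp$ of $A_K$ orthogonal to $1$. It is a point of the space $\mathcal S$ of similarity classes of lattices of rank $n-1$.

In 1997, Terr \cite{Te} proved that the shapes of cubic fields are equidistributed in $\mathcal S$. In 2016, Bhargava and Harron \cite{BH} did the same for quartic and quintic fields with full symmetric Galois group, and asked how the shapes are distributed when the Galois group is not generic. For pure fields this question has been studied degree by degree. Harron \cite{Ha} answered it for pure cubic fields in 2017; he also showed that the shape determines such a field among all cubic fields. Holmes \cite{Ho} found the distribution for pure fields of prime degree in 2022. Das, Kala, Mukhopadhyay and Ray \cite{DKMR} treated degree $4$ in 2025, and Jakhar, Kalwaniya, Ray and Roy \cite{JKRR} treated degree $6$ in 2026, both by means of tables of integral bases. In 2026, Nguyen-Dang \cite{ND} studied the shape of $\Q(\sqrt[n]{a})$ for general $n$. Under a hypothesis on $a$ at the primes dividing $n$, he proved that the shapes lie on finitely many orbits of the diagonal group, that for odd $n$ the shape distinguishes the pure fields satisfying the hypothesis, and that for even $n$ it determines $\Q(|a|^{2/n})$. As far as we know, the distribution has not been determined in any composite degree other than $4$ and $6$.

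Here we determine it for every $n\geq3$ and without any hypothesis on $a$. We also strengthen the rigidity results of \cite{ND}.

Throughout, a \emph{radicand} is an $n$-th power free integer $a$, positive if $n$ is odd, for which $x^n-a$ is irreducible over $\Q$. We put $K_a=\Q(\theta)$ with $\theta^n=a$. Every pure field of degree $n$ is isomorphic to some $K_a$, and fields will be counted up to isomorphism. Write
$$a=\epsilon\prod_{j=1}^{n-1}a_j^{\,j},\qquad \epsilon=\pm1,$$
where the $a_j$ are positive integers whose product is squarefree. Let $\{x\}=x-\lfloor x\rfloor$. For $0\leq m\leq n-1$ set
$$\omega_m=\theta^m\Big/\prod_{j}a_j^{\lfloor jm/n\rfloor},\qquad \lambda_m=\prod_{j}a_j^{\{jm/n\}}.$$
The $\omega_m$ are the algebraic integers from which the integral bases of Jakhar, Khanduja and Sangwan \cite{JKS} are built. Since the conjugates of $\omega_m$ are $\zeta^{km}\omega_m$, with $\zeta=e^{2\pi i/n}$ and $0\leq k<n$, the $\omega_m$ are pairwise orthogonal and $\omega_m$ has length $\lambda_m$. The following case of \cite[Theorem 1.3]{JKS} will be used only to evaluate the constant in Theorem \ref{pp}.

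\medskip
\noindent\textbf{Theorem 1.A.} {\it Let $n$ be a power of a prime $p$, and let $a$ be a radicand such that $v_p(a)$ is zero or prime to $p$. If $a^{p-1}\not\equiv1\pmod{p^2}$, then $\omega_0,\dots,\omega_{n-1}$ is an integral basis of $K_a$.}
\medskip

Let $\Lambda(a)\subset\Q^{n-1}$ be the lattice of coordinate vectors of the elements of $A_{K_a}^\perp$ with respect to $\omega_1,\dots,\omega_{n-1}$. For a lattice $\Lambda\subset\R^{n-1}$ and $t\in\R^{n-1}$, let $[\Lambda,t]\in\mathcal S$ be the class of $\operatorname{diag}(e^{t_1},\dots,e^{t_{n-1}})\Lambda$. Thus $\sh(K_a)=[\Lambda(a),(\log\lambda_m)_m]$.

Let $U$ be the set of $j\in\{1,\dots,n-1\}$ prime to $n$, and let $V$ be the set of the remaining $j$. Let $U^+=\{j\in U: j<n/2\}$, a set with $g=\varphi(n)/2$ elements. For $u=(u_j)_{j\in U^+}\in\R^g$ and a tuple $\bb=(b_j)_{j\in V}$ of positive integers, define $Bu,\ \beta(\bb)\in\R^{n-1}$ by
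$$(Bu)_m=\sum_{j\in U^+}\Big(\Big\{\frac{jm}{n}\Big\}-\frac12\Big)u_j,\qquad \beta(\bb)_m=\sum_{j\in V}\Big\{\frac{jm}{n}\Big\}\log b_j .$$
To a radicand $a$ attach
$$P(a)=\prod_{j\in U}a_j,\qquad u(a)=\big(\log (a_j/a_{n-j})\big)_{j\in U^+},\qquad \bb(a)=(a_j)_{j\in V}.$$
For $j\in U$ and $1\leq m\leq n-1$ we have $\{jm/n\}+\{-jm/n\}=1$. Hence $\log\lambda_m=\frac12\log P(a)+(Bu(a))_m+\beta(\bb(a))_m$. The first term only rescales the lattice, so
\begin{equation}\label{shape}
\sh(K_a)=[\Lambda(a),\,Bu(a)+\beta(\bb(a))].
\end{equation}
This separation into ratios and products goes back to \cite{Ha,Ho} and appears for general $n$ in \cite{ND}.

Our method rests on two lemmas, whose proofs occupy Section 2. The first removes the need for tables of integral bases. It is a periodicity statement of the kind proved in \cite{GR,JKS} for restricted $a$, and the discriminant computation in it is that of \cite{JKS}. The second says exactly which parameters must stay bounded when the shape does. The injectivity asserted in it corresponds to the non-vanishing of Maillet's determinant, which is used in \cite{Ho} for prime $n$.

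\begin{lemma}\label{per}
For every radicand $a$ one has $\Z^{n-1}\subseteq\Lambda(a)\subseteq\frac1n\Z^{n-1}$. The lattice $\Lambda(a)$ depends only on $\epsilon$ and on the classes of $a_1,\dots,a_{n-1}$ modulo $n^2$. Moreover
$$|d_{K_a}|=\frac{n^n}{[\Lambda(a):\Z^{n-1}]^2}\prod_{j=1}^{n-1}a_j^{\,n-\gcd(j,n)}.$$
\end{lemma}

\begin{lemma}\label{prop}
The linear map $B$ is injective. For every compact set $\Omega\subset\mathcal S$ there is a constant $C$ with the following property. If $\Z^{n-1}\subseteq\Lambda\subseteq\frac1n\Z^{n-1}$ and $[\Lambda,Bu+\beta(\bb)]\in\Omega$, then $|u_j|\leq C$ for all $j\in U^+$ and $b_j\leq C$ for all $j\in V$.
\end{lemma}

We begin with a special case in which the answer takes a simple form. By a \emph{box} we mean a product of bounded intervals. Put
$$E_g=\prod_{q\ \mathrm{prime}}\Big(1-\frac1q\Big)^{2g}\Big(1+\frac{2g}{q}\Big).$$

\begin{theorem}\label{pp}
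Let $n\geq 3$ be a power of a prime $p$. Consider the positive radicands $a$ such that $a_j=1$ whenever $p\mid j$ and such that $a^{p-1}\not\equiv1\pmod{p^2}$. For these, $\sh(K_a)$ is the rectangular shape $[\Z^{n-1},Bu(a)]$. If $R\subset\R^g$ is a box of positive volume, then the number of such $a$ with $|d_{K_a}|\leq X$ and $u(a)\in R$ is asymptotic to
$$\frac{p-1+2g}{p+2g}\cdot\frac{E_g\vol(R)}{2^g\,(g-1)!\,(n-1)^{g-1}\,n^{n/(n-1)}}\;X^{\frac1{n-1}}(\log X)^{g-1}.$$
\end{theorem}

This will follow from Theorem \ref{main} below. We illustrate it first.

\begin{example}
Let $n=3$. The lattice is a rectangle whose sides have ratio $y=e^{|u|/3}$, and each field has two radicands, with opposite values of $u$. So for $1\leq y_1<y_2$, the number of these fields with $|d_K|\leq X$ and $y_1\leq y\leq y_2$ is asymptotic to $\frac{2\sqrt3}{15}E_1\log(y_2/y_1)\sqrt X$. This is the constant found in \cite{Ha}.
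\end{example}

\begin{example}
Let $n=9$. Then $g=3$, the shape depends on $a_1/a_8$, $a_2/a_7$, $a_4/a_5$, and the number in Theorem \ref{pp} is asymptotic to $\dfrac{E_3\vol(R)}{1152\cdot3^{9/4}}\,X^{1/8}(\log X)^2$.
\end{example}

The general statement needs some more notation. A \emph{type} is a triple $T=(\epsilon,\bb,\rr)$ consisting of
\begin{itemize}
\item a sign $\epsilon$, equal to $1$ if $n$ is odd;
\item positive integers $\bb=(b_j)_{j\in V}$ whose product $Q$ is squarefree;
\item residue classes $\rr=(r_j)_{j\in U}$ modulo $n^2$ such that $\ell^2\nmid Q\prod_j r_j$ for each prime $\ell\mid n$.
\end{itemize}
A radicand $a$ has type $T$ if its sign is $\epsilon$, $\bb(a)=\bb$, and $a_j\equiv r_j\pmod{n^2}$ for $j\in U$. Each radicand has exactly one type, and we shall see in Section 3 that every type occurs. By Lemma \ref{per}, the radicands of type $T$ share one lattice $\Lambda_T$. Put
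$$\Phi_T(u)=[\Lambda_T,Bu+\beta(\bb)],\qquad D_T=\frac{n^n}{[\Lambda_T:\Z^{n-1}]^2}\prod_{j\in V}b_j^{\,n-\gcd(j,n)}.$$
Then for $a$ of type $T$,
\begin{equation}\label{type}
\sh(K_a)=\Phi_T(u(a)),\qquad |d_{K_a}|=D_T\,P(a)^{n-1}.
\end{equation}
Finally, with $q$ running over primes, set
$$\rho_k(Q)=\frac1{n^{2k}}\prod_{q\nmid n}\Big(1-\frac1q\Big)^{k}\Big(1+\frac kq\Big)\prod_{q\mid Q,\ q\nmid n}\frac{q}{q+k},\qquad
w_T=\frac{\rho_{2g}(Q)\,D_T^{-1/(n-1)}}{2^{g+1}\,g!\,(n-1)^{g-1}}.$$
These numbers are positive.

\begin{theorem}\label{main}
Let $n\geq3$ and $g=\varphi(n)/2$. Then the following hold.

\noindent $(i)$ For every type $T$ and every box $R\subset\R^g$, the number of radicands $a$ of type $T$ with $|d_{K_a}|\leq X$ and $u(a)\in R$ is
$$\big(\varphi(n)\,w_T\vol(R)+o(1)\big)X^{\frac1{n-1}}(\log X)^{g-1}.$$

\noindent $(ii)$ For every continuous function $f$ on $\mathcal S$ with compact support,
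$$\lim_{X\to\infty}\ \frac{1}{X^{\frac1{n-1}}(\log X)^{g-1}}\sum_{|d_K|\leq X}f(\sh(K))=\sum_Tw_T\int_{\R^g}f(\Phi_T(u))\,du,$$
where $K$ runs over all pure fields of degree $n$. Only finitely many terms on the right are non-zero.

\noindent $(iii)$ The closure in $\mathcal S$ of the set of shapes of pure fields of degree $n$ is the union of the sets $\Phi_T(\R^g)$. These sets are closed and form a locally finite family. There are finitely many of them if and only if $n$ is prime.
\end{theorem}

\begin{remark}
The set $\Phi_T(\R^g)$ is the image in $\mathcal S$ of an orbit of the $g$-dimensional torus $\{\operatorname{diag}(e^{(Bu)_m}):u\in\R^g\}$, and $du$ is Haar measure on this torus. Lemma \ref{per} also shows that all the shapes lie on finitely many orbits of the full diagonal group, so the hypothesis on $a$ in the corresponding result of \cite{ND} is not needed.
\end{remark}

The limit in Theorem \ref{main} has to be regularized because most pure fields have very skew lattices. The next theorem describes them. Let $\mu_1(K)\leq\dots\leq\mu_{n-1}(K)$ be the successive minima of $A_K^\perp$, and put $v(K)=(\log\mu_i(K)/\log|d_K|)_i$.

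\begin{theorem}\label{cusp}
Let $p$ be the smallest prime factor of $n$, and let $\delta=n-n/p$. Let $\Sigma$ be the simplex of all $s\in\R_{\geq0}^{p-1}$ with $\sum_k s_k=1$, equipped with its uniform probability measure $ds$. For $s\in\Sigma$, let $\Psi(s)$ be the increasing rearrangement of the numbers
$$\frac1\delta\sum_{k=1}^{p-1}\Big\{\frac{km}{p}\Big\}s_k,\qquad 1\leq m\leq n-1.$$
Then the number $N(X)$ of pure fields of degree $n$ with $|d_K|\leq X$ satisfies $N(X)\asymp X^{1/\delta}(\log X)^{p-2}$. For every bounded continuous function $F$ on $\R^{n-1}$,
$$\lim_{X\to\infty}\frac1{N(X)}\sum_{|d_K|\leq X}F(v(K))=\int_\Sigma F(\Psi(s))\,ds.$$
\end{theorem}

Our last theorem concerns the extent to which the shape determines the field. Part $(i)$ is due to Harron \cite{Ha} for $n=3$.

\begin{theorem}\label{rigid}
Let $a$ be a radicand.

\noindent $(i)$ If $n$ is odd, then every number field of degree $n$ with the same shape as $K_a$ is isomorphic to $K_a$.

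\noindent $(ii)$ If $n$ is even and $\prod_{j\ \mathrm{odd}}a_j>n^4$, then every pure field of degree $n$ with the same shape as $K_a$ is isomorphic to $K_a$ or to $K_{-a}$.
\end{theorem}

By Lemma \ref{prop}, the condition in $(ii)$ holds for all but finitely many of the fields whose shapes lie in a given compact set. We close the section with two more examples.

\begin{example}
Let $n=4$, so that $\bb$ is a single squarefree integer $b$ and
$$Bu+\beta(b)=\big(-\tfrac u4+\tfrac12\log b,\ 0,\ \tfrac u4+\tfrac12\log b\big).$$
The weight $w_T$ contains the factor $b^{-2/3}\prod_{q\mid b,\,q\ne2}\frac q{q+2}$, as in \cite{DKMR}. If $a\equiv2\pmod4$, then $K_a$ and $K_{-a}$ have the same shape by Theorem 1.A but different signatures. So, as is known from \cite{DKMR,ND}, the sign in Theorem \ref{rigid}$(ii)$ cannot be dropped.
\end{example}

\begin{example}
Let $n=15$. There are $\asymp X^{1/10}\log X$ pure fields with $|d_K|\leq X$. Only $O(X^{1/14}(\log X)^3)$ of them have their shape in a given compact set, and these shapes equidistribute along orbits of dimension $4$. In the limit, the first four entries of $v(K)$ are $0$, the next five are $x$ and the last five are $\frac1{10}-x$, where $x$ is uniformly distributed in $[\frac1{30},\frac1{20}]$.
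\end{example}

\section{Proof of Lemmas \ref{per} and \ref{prop}.}

\noindent\textit{Proof of Lemma \ref{per}.} Write $K=K_a$ and $\mathcal O=\bigoplus_{m=0}^{n-1}\Z\omega_m$. The number $\omega_m^n=\epsilon^m\prod_ja_j^{n\{jm/n\}}$ is an $n$-th power free integer. So for $x\in\Q$, the element $x\omega_m$ is an algebraic integer if and only if $x\in\Z$. In particular $\mathcal O\subseteq A_K$. Let $\alpha=\sum_m x_m\omega_m\in A_K$ with $x_m\in\Q$. Its conjugates are $\alpha_k=\sum_mx_m\zeta^{km}\omega_m$, and
$$nx_m\omega_m=\sum_{k=0}^{n-1}\zeta^{-km}\alpha_k$$
is an algebraic integer. Hence $nx_m\in\Z$, and therefore
\begin{equation}\label{sand}
\mathcal O\subseteq A_K\subseteq\tfrac1n\mathcal O.
\end{equation}
Dropping the coordinate $x_0$ gives the first assertion.

If $m+m'=m''+en$ with $0\leq m''<n$ and $e\in\{0,1\}$, then
$$\omega_m\omega_{m'}=\epsilon^e\prod_ja_j^{\,e_j}\;\omega_{m''},\qquad e_j=\Big\{\frac{jm}n\Big\}+\Big\{\frac{jm'}n\Big\}-\Big\{\frac{jm''}n\Big\}\in\{0,1\}.$$
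Let $a'$ be a radicand of the same sign as $a$ with $a'_j\equiv a_j\pmod{n^2}$ for all $j$. Identify both $K_a$ and $K_{a'}$ with $\Q^n$ by means of their bases $(\omega_m)$. This gives two multiplications $*$ and $*'$ on $\Q^n$ with the same identity element, and their structure constants are integers congruent modulo $n^2$. For $x,y\in A_{K_a}\subseteq\frac1n\Z^n$ it follows that
$$x*'y-x*y\in\Z^n\subseteq A_{K_a}.$$
So the lattice $A_{K_a}$ is closed under $*'$. It is thus an order of $K_{a'}$, whence $A_{K_a}\subseteq A_{K_{a'}}$. By symmetry the two lattices are equal, and so $\Lambda(a)=\Lambda(a')$.

By orthogonality, the discriminant of $\mathcal O$ has absolute value $n^n\prod_m\lambda_m^2$. Since $\sum_{m=0}^{n-1}\{jm/n\}=\frac12(n-\gcd(j,n))$, this equals $n^n\prod_ja_j^{\,n-\gcd(j,n)}$. Both $A_K$ and $\mathcal O$ meet $\Q$ in $\Z$, so $[A_K:\mathcal O]=[\Lambda(a):\Z^{n-1}]$. The formula for $|d_K|$ follows.\hfill$\square$

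\medskip
For the second lemma we need a classical consequence of Dirichlet's theorem $L(1,\psi)\neq0$; see \cite[Corollary 4.4, Theorem 4.9]{Wa}.

\medskip
\noindent\textbf{Lemma 2.A.} {\it If $\psi$ is a primitive Dirichlet character modulo $f$ with $\psi(-1)=-1$, then $\sum_{k=1}^fk\psi(k)\neq0$.}
\medskip

\noindent\textit{Proof of Lemma \ref{prop}.} Suppose that $Bu=0$. Extend $u$ to $U$ by $u_{n-j}=-u_j$. Then
$$(Bu)_m=\frac12\sum_{j\in U}\Big(\Big\{\frac{jm}n\Big\}-\frac12\Big)u_j,$$
where we read $m$ modulo $n$. Let $\chi$ be an odd character modulo $n$, of conductor $f$, and let $\psi$ be the primitive character inducing $\overline\chi$. For $k\in U$ we have $kn/f\not\equiv0\pmod n$, and
\begin{align*}
0=\sum_{k\in U}\overline\chi(k)(Bu)_{kn/f}
&=\frac12\sum_{j\in U}u_j\chi(j)\sum_{k\in U}\overline\chi(k)\Big(\Big\{\frac kf\Big\}-\frac12\Big)\\
&=\frac{\varphi(n)}{2f\varphi(f)}\Big(\sum_{j\in U}u_j\chi(j)\Big)\Big(\sum_{k=1}^fk\psi(k)\Big).
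\end{align*}
By Lemma 2.A, $\sum_ju_j\chi(j)=0$. The same is true for even $\chi$, because $u$ is odd. Hence $u=0$, and $B$ is injective.

Now let $\Z^{n-1}\subseteq\Lambda\subseteq\frac1n\Z^{n-1}$ and $t\in\R^{n-1}$. Write $t_{(i)}$ for the $i$-th smallest coordinate of $t$. Comparison with rectangular lattices shows that the successive minima $\mu_i$ of $\operatorname{diag}(e^{t_m})\Lambda$ satisfy
\begin{equation}\label{min}
\tfrac1n\,e^{t_{(i)}}\leq\mu_i\leq e^{t_{(i)}}.
\end{equation}
The ratio $\mu_{n-1}/\mu_1$ is a continuous function on $\mathcal S$. So there is a constant $C_1$, depending only on $\Omega$, such that $|t_m-t_{m'}|\leq C_1$ for all $m,m'$ whenever $[\Lambda,t]\in\Omega$.

Apply this to $t=Bu+\beta(\bb)$. Since $(Bu)_{n-m}=-(Bu)_m$, we have
$$t_m+t_{n-m}=\sum_{j\in V,\ n\nmid jm}\log b_j.$$
For $m=1$ every $j\in V$ occurs in this sum. Given $j\in V$, it does not occur for $m=n/\gcd(j,n)$, and this $m$ lies between $2$ and $n/2$. All the terms are non-negative, so
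$$\log b_j\leq(t_1+t_{n-1})-(t_m+t_{n-m})\leq2C_1.$$
Thus $\bb$ is bounded, and hence so is
$$2(Bu)_m=(t_m-t_{n-m})-\big(\beta(\bb)_m-\beta(\bb)_{n-m}\big).$$
As $B$ is injective, $u$ is bounded.\hfill$\square$

\section{Proof of Theorems \ref{pp}, \ref{main}, \ref{cusp} and \ref{rigid}.}

We first record three elementary lemmas. The first two are standard, and the sieve is the one commonly used in this subject, as in \cite{Ha,DKMR}.

\begin{lemma}\label{conv}
Let $h_1,\dots,h_k$ be non-negative functions on the positive integers. Put $H_i(y)=\sum_{s\leq y}h_i(s)$ and $S_k(Y)=\sum_{s_1\cdots s_k\leq Y}h_1(s_1)\cdots h_k(s_k)$.

\noindent $(i)$ If $H_i(y)\leq\alpha_iy$ for all $y\geq1$, then $S_k(Y)\leq\alpha_1\cdots\alpha_kY(1+\log Y)^{k-1}$ for $Y\geq1$.

\noindent $(ii)$ If $H_i(y)=\alpha_iy+O(\sqrt y)$, then $S_k(Y)=\Big(\dfrac{\alpha_1\cdots\alpha_k}{(k-1)!}+o(1)\Big)Y(\log Y)^{k-1}$.
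\end{lemma}

\begin{proof}
For $(i)$, sum over $s_k$ first, and then use the bound $\sum_{s\leq Y}h_i(s)/s\leq\alpha_i(1+\log Y)$, which follows by partial summation. For $(ii)$, we use induction on $k$. Let $k\geq2$, and let $h$ be the Dirichlet convolution of $h_1,\dots,h_{k-1}$. Then
$$S_k(Y)=\alpha_kY\sum_{s\leq Y}\frac{h(s)}s+O\Big(\sqrt Y\sum_{s\leq Y}\frac{h(s)}{\sqrt s}\Big).$$
By partial summation and the induction hypothesis, the first sum is
$$\Big(\frac{\alpha_1\cdots\alpha_{k-1}}{(k-1)!}+o(1)\Big)(\log Y)^{k-1},$$
and the error term is $O(Y(\log Y)^{k-2})$.
\end{proof}

\begin{lemma}\label{sieve}
For $Y\geq2$ let $\mathcal B(Y)$ be a finite set of $k$-tuples of positive integers. Let $\kappa\geq0$ and $H(Y)=Y(\log Y)^e$ with $e\geq0$. Assume that

\noindent $(a)$ for each $M\geq 1$, every class of $(\Z/M\Z)^k$ contains $(\kappa M^{-k}+o(1))H(Y)$ members of $\mathcal B(Y)$;

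\noindent $(b)$ the number of $x\in\mathcal B(Y)$ with $q^2\mid x_1\cdots x_k$ is $O(q^{-2}H(Y))$, uniformly in $Y$ and in the prime $q$.

\noindent Let $Q$ be squarefree, and let $\rr\in(\Z/n^2\Z)^k$ satisfy $\ell^2\nmid Qr_1\cdots r_k$ for every prime $\ell\mid n$. Then the number of $x\in\mathcal B(Y)$ with $x\equiv\rr\pmod{n^2}$ and $Qx_1\cdots x_k$ squarefree is $(\kappa\rho_k(Q)+o(1))H(Y)$.
\end{lemma}

\begin{proof}
Let $q\nmid n$ be a prime. The proportion of classes modulo $q^2$ with $q^2\nmid Qx_1\cdots x_k$ is $(1-1/q)^k$ if $q\mid Q$, and is $(1-1/q)^k(1+k/q)$ otherwise. Let $z>nQ$, and impose the congruence modulo $n^2$ together with these conditions for $q\leq z$. By $(a)$, this leaves $(\kappa\rho^{(z)}+o(1))H(Y)$ tuples, where $\rho^{(z)}$ is the product defining $\rho_k(Q)$ truncated to $q\leq z$. By $(b)$, all but $O(H(Y)/z)$ of them have $Qx_1\cdots x_k$ squarefree. Now let $z\to\infty$.
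\end{proof}

\begin{lemma}\label{iso}
Let $a$ be a radicand. Suppose that $n$ is odd, or that $P(a)$ has a prime factor $q\nmid n$. Then there are exactly $\varphi(n)$ radicands $a'$ with $K_{a'}\cong K_a$, namely the representatives of $a^m$, $m\in U$, modulo $n$-th powers of rationals.
\end{lemma}

\begin{proof}
We claim that every $\eta\in K_a^\times$ with $\eta^n\in\Q$ is a rational multiple of a power of $\theta$.

Let $n$ be odd, and regard $K_a$ as a subfield of $\R$. The trace form is non-degenerate, so some $\xi=\eta\theta^{-m}$ has non-zero trace. Let $e$ be the degree of $\xi$. All its conjugates have absolute value $|\xi|$, so $\xi^e=\pm N_{\Q(\xi)/\Q}(\xi)$ is rational. Thus $x^e-\xi^e$ is the minimal polynomial of $\xi$. Since the trace is not zero, $e=1$.

In the other case $v_q(a)$ is prime to $n$, so $q$ is totally ramified in $K_a$. For suitable integers $m$ and $k$, the element $\xi=\eta\theta^{-m}q^{-k}$ is a unit at the prime above $q$. Then $\xi^n$ is a rational $q$-adic unit. As $q\nmid n$, the prime $q$ is unramified in $\Q(\xi)$. It is also totally ramified there, so $\xi\in\Q$. The claim is proved.

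Now $K_{a'}\cong K_a$ if and only if $x^n-a'$ has a root which generates $K_a$, and $\theta^m$ generates $K_a$ if and only if $\gcd(m,n)=1$. It remains to note that $a$ has order $n$ in $\Q^\times/\Q^{\times n}$. For odd $n$ this follows from the irreducibility of $x^n-a$, and in the other case from the value of $v_q(a)$.
\end{proof}

\noindent\textit{Proof of Theorem \ref{main}.} $(i)$ Let $R=\prod_{j\in U^+}R_j$. Let $\mathcal B(Y)$ be the set of tuples $(x_j)_{j\in U}$ of positive integers with
$$\prod_{j\in U}x_j\leq Y,\qquad \log(x_j/x_{n-j})\in R_j\quad(j\in U^+).$$
We check the hypotheses of Lemma \ref{sieve} with $k=2g$ and $e=g-1$.

Fix a class of tuples modulo $M$. For $j\in U^+$, let $h_j(s)$ be the number of pairs $(x_j,x_{n-j})$ in the prescribed classes which have product $s$ and satisfy $\log(x_j/x_{n-j})\in R_j$. The plane region
$$\{(x,x'):x,x'>0,\ xx'\leq y,\ \log(x/x')\in R_j\}$$
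is $\sqrt y$ times a fixed bounded region with piecewise smooth boundary and area $\frac12\vol(R_j)$. Hence $\sum_{s\leq y}h_j(s)=\frac{\vol(R_j)}{2M^2}\,y+O(\sqrt y)$. Lemma \ref{conv}$(ii)$ now gives $(a)$, with
$$\kappa=\frac{\vol(R)}{2^g\,(g-1)!}.$$

Both coordinates of a point of this region are at most $C_2\sqrt y$, where $C_2$ depends only on $R$. So for $i=0,1,2$, the region contains at most $3C_2^2\,y/q^i$ integer points with $q^i\mid xx'$. If $q^2$ divides $\prod_{j\in U}x_j$, then there are exponents $i_j\geq0$ with sum $2$ such that $q^{i_j}\mid x_jx_{n-j}$ for each $j\in U^+$. Applying Lemma \ref{conv}$(i)$ to each choice of these exponents gives $(b)$.

Let $T=(\epsilon,\bb,\rr)$ be a type. By Lemma \ref{sieve}, the set $\mathcal B(Y)$ contains
$$(\kappa\rho_{2g}(Q)+o(1))\,Y(\log Y)^{g-1}$$
tuples with $x\equiv\rr\pmod{n^2}$ and $Q\prod_j x_j$ squarefree. For such a tuple put $a=\epsilon\prod_{j\in U}x_j^j\prod_{j\in V}b_j^j$. Unless all the $x_j$ equal $1$, some prime divides $a$ to a power prime to $n$. Then that prime has ramification index $n$ in $\Q(\sqrt[n]a)$, so $x^n-a$ is irreducible. Hence, with at most one exception, these tuples correspond bijectively to the radicands of type $T$ with $P(a)\leq Y$ and $u(a)\in R$. In particular every type occurs.

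By \eqref{type}, the condition $|d_{K_a}|\leq X$ means that $P(a)\leq Y$ with $Y=(X/D_T)^{1/(n-1)}$. Substituting this value of $Y$ and using $\varphi(n)\,2^g(g-1)!=2^{g+1}g!$, we obtain $(i)$.

\medskip
$(ii)$ Let $\Omega$ be the support of $f$. By Lemmas \ref{per} and \ref{prop}, the set $\Phi_T(\R^g)$ meets $\Omega$ for only finitely many $T$, and each $f\circ\Phi_T$ has compact support. Among the radicands of these finitely many types, only finitely many have $P(a)\mid n$. For every other one, the squarefree number $P(a)$ has a prime factor not dividing $n$, and Lemma \ref{iso} applies. Therefore
$$\sum_{|d_K|\leq X}f(\sh(K))=\frac1{\varphi(n)}\sum_T\ \sum_{\substack{a\text{ of type }T\\ |d_{K_a}|\leq X}}f(\Phi_T(u(a)))+O(1).$$
The function $f\circ\Phi_T$ is a uniform limit of linear combinations of indicator functions of boxes, all contained in one fixed box. So $(ii)$ follows from $(i)$.

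\medskip
$(iii)$ By Lemma \ref{prop}, each $\Phi_T$ is a proper map, so its image is closed. The same lemma shows that the family of images, indexed by $T$, is locally finite. Their union is therefore closed, and by \eqref{type} it contains all the shapes. By $(i)$, the points $u(a)$ with $a$ of type $T$ are dense in $\R^g$. So the union is the closure of the set of shapes.

If $n$ is prime, then $V$ is empty and there are finitely many types. If $n$ is composite, there are infinitely many types. By local finiteness, a given set arises from only finitely many of them, so there are infinitely many distinct sets.\hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{pp}.} The radicands in question are those of the types with $\epsilon=1$, with all $b_j=1$, and with $(\prod_{j\in U}r_j^j)^{p-1}\not\equiv1\pmod{p^2}$. For these types Theorem 1.A gives $\Lambda_T=\Z^{n-1}$, and so $D_T=n^n$.

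Among all $\rr$ modulo $n^2$, a proportion $(1-1/p)^{2g}$ consists of units. On varying $r_1$, one sees that a fraction $1-1/p$ of these satisfies the last condition. A further proportion $(1-1/p)^{2g}\cdot2g/p$ has $\prod_j r_j$ divisible by $p$ but not by $p^2$, and all of these satisfy it. Hence the sum of $\rho_{2g}(1)$ over our types is $E_g\,(p-1+2g)/(p+2g)$. The theorem now follows from \eqref{shape} and Theorem \ref{main}$(i)$.\hfill$\square$

\medskip
\noindent\textit{Proof of Theorem \ref{cusp}.} Put $H(X)=X^{1/\delta}(\log X)^{p-2}$ and $J=\{kn/p:1\leq k\leq p-1\}$. For a radicand $a$ write
$$x_k=a_{kn/p},\qquad W=x_1\cdots x_{p-1},\qquad D=\prod_{j\notin J}a_j^{\,n-\gcd(j,n)}.$$
We call the sign $\epsilon$ together with the $a_j$, $j\notin J$, the \emph{tail} of $a$. The exponent $n-\gcd(j,n)$ equals $\delta$ for $j\in J$ and exceeds $\delta$ for $j\notin J$. Hence the sum of $D^{-1/\delta}$ over all tails converges.

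By Lemma \ref{per}, $|d_{K_a}|\asymp DW^\delta$. So by Lemma \ref{conv}$(i)$, the number of radicands with a given tail and with $|d_{K_a}|\leq X$ is $O(D^{-1/\delta}H(X))$, uniformly in the tail. It follows that $N(X)=O(H(X))$. It also follows that, for every $\eta>0$,
\begin{equation}\label{tail}
\#\{a:|d_{K_a}|\leq X,\ D>Z\}\leq\eta H(X)\qquad(X\geq2)
\end{equation}
as soon as $Z$ is large enough.

Fix a tail. Then $\log\lambda_m=\sum_k\{km/p\}\log x_k+O(1)$ and $\log|d_{K_a}|=\delta\log W+O(1)$. For $W>1$ put $s(a)=(\log x_k/\log W)_k\in\Sigma$. By \eqref{min},
\begin{equation}\label{approx}
v(K_a)=\Psi(s(a))+O(1/\log W).
\end{equation}

Suppose first that $n$ is even, so that $p=2$ and $\Sigma$ is a point. Fix a prime $q\nmid n$. The numbers $a=qx^{n/2}$, with $x$ positive, squarefree and prime to $q$, are radicands with $|d_{K_a}|=O(x^{n/2})$. By Lemma \ref{iso} they give $N(X)\gg H(X)$. The limit formula then follows from \eqref{tail} and \eqref{approx}.

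Now let $n$ be odd. By Capelli's criterion, $x^n-a$ is irreducible if and only if $a$ is not an $\ell$-th power for any prime $\ell\mid n$. When $W>1$, this says that $n/p$ and the $j\notin J$ with $a_j>1$ have greatest common divisor $1$, which is a condition on the tail alone. Fix a tail satisfying it; such tails exist. Put $Q=\prod_{j\notin J}a_j$, and fix classes of the $x_k$ modulo $n^2$ satisfying the condition of Lemma \ref{sieve}. By Lemma \ref{per}, the inequality $|d_{K_a}|\leq X$ now means that $W\leq Y$, where $Y$ is a constant multiple of $X^{1/\delta}$.

By Lemma \ref{conv}, the set of all tuples $(x_k)$ with $W\leq Y$ satisfies the hypotheses of Lemma \ref{sieve} with $e=p-2$ and $\kappa=1/(p-2)!$. Let $R$ be a closed box contained in the open simplex
$$\Sigma'=\{s\in\R_{>0}^{p-2}:s_1+\dots+s_{p-2}<1\},$$
and consider the subset of tuples for which $(\log x_k/\log Y)_{k\leq p-2}\in R$. In a given class modulo $M$ it has
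$$\sum_{x_1,\dots,x_{p-2}}\Big(\frac{Y}{Mx_1\cdots x_{p-2}}+O(1)\Big)=\Big(\frac{\vol(R)}{M^{p-1}}+o(1)\Big)Y(\log Y)^{p-2}$$
members. So this subset satisfies the hypotheses with $\kappa=\vol(R)$.

By Lemma \ref{sieve}, the number of our radicands is therefore asymptotic to a positive multiple of $H(X)$, and the proportion of them in the subset tends to $(p-2)!\vol(R)$. Since $\vol(\Sigma')=1/(p-2)!$, the points $(\log x_k/\log Y)_{k\leq p-2}$ equidistribute in $\Sigma'$. For each $\eta>0$, all but $o(H(X))$ of the tuples have $W>Y^{1-\eta}$. Hence the points $s(a)$ equidistribute in $\Sigma$, and by \eqref{approx} the mean of $F(v(K_a))$ over our radicands tends to $\int_\Sigma F(\Psi(s))\,ds$.

This limit does not depend on the tail or on the classes. By \eqref{tail}, it is also the limit of the mean over all radicands. By Lemma \ref{iso} each field has exactly $\varphi(n)$ radicands, so both assertions of the theorem follow.\hfill$\square$

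\medskip
\noindent\textit{Proof of Theorem \ref{rigid}.} $(i)$ Take $\theta>0$, so that $\lambda_m=\omega_m$ is a rational multiple of $\theta^m$. Let $L$ be a field of degree $n$ with $\sh(L)=\sh(K_a)$. The images of $\omega_1,\dots,\omega_{n-1}$ under a similarity $A_{K_a}^\perp\to A_L^\perp$ are elements $y_1,\dots,y_{n-1}$ of $L$ of trace zero. Together with $1$ they form a basis of $L$. Let $\iota$ denote complex conjugation. For some real $c>0$ we have
\begin{equation}\label{gram}
\sum_\tau\tau(y_{m'})\,\iota\tau(y_m)=\begin{cases}nc\lambda_m^2&\text{if }m'=m,\\0&\text{if }m'\ne m,\end{cases}
\end{equation}
where $\tau$ runs over the embeddings of $L$. In particular $c$ is algebraic.

Choose an automorphism $\sigma$ of $\overline\Q$ with $\sigma(\theta)=\zeta\theta$, and put $\gamma=\sigma(c)/c$. Apply $\sigma$ to \eqref{gram}. The right side is multiplied by $\gamma\zeta^{2m}$. After renaming $\sigma\tau$ as $\tau$ on the left side, we get
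$$\sum_\tau\tau(y_{m'})\Big(\sigma\iota\sigma^{-1}\tau(y_m)-\gamma\zeta^{2m}\,\iota\tau(y_m)\Big)=0$$
for all $m,m'$. This remains true with $1$ in place of $y_{m'}$, because $y_m$ has trace zero. The vectors $(\tau(y))_\tau$, for $y=1,y_1,\dots,y_{n-1}$, form a basis of $\mathbb C^n$. So each bracket vanishes. Replacing $\tau$ by $\iota\tau$ and writing $\pi=\sigma\iota\sigma^{-1}\iota$, we obtain
\begin{equation}\label{eig}
\pi\tau(y_m)=\gamma\zeta^{2m}\,\tau(y_m)\qquad\text{for all }\tau\text{ and }m.
\end{equation}

Suppose that the permutation $\tau\mapsto\pi\tau$ has a cycle of length $l$. Since $y_m\neq0$, \eqref{eig} gives $(\gamma\zeta^{2m})^l=1$ for $m=1,2$. Hence $\zeta^{2l}=1$, and $n\mid l$ because $n$ is odd. So the permutation is an $n$-cycle and $\gamma^n=1$. No $\gamma\zeta^{2m}$ with $1\leq m\leq n-1$ can equal $1$, for otherwise $y_m$ would be a non-zero rational number of trace zero. As $\zeta^{2m}$ runs over all $n$-th roots of unity other than $1$, it follows that $\gamma=1$.

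By \eqref{eig}, the element $y_1$ has $n$ distinct conjugates, so it generates $L$. Each of $y_1^n$ and $y_2/y_1^2$ has all its conjugates equal, so both are rational. Further, all conjugates of $y_m$ have the same absolute value, which is $\sqrt c\,\lambda_m$ by \eqref{gram}. Thus $|y_2/y_1^2|=\lambda_2/(\sqrt c\,\lambda_1^2)$. Since $\lambda_2/\lambda_1^2$ is rational, so is $\sqrt c$. Finally $\lambda_1=\theta$ gives $y_1^n=\pm(\sqrt c)^na$. As $n$ is odd, $L\cong K_a$.

\medskip
$(ii)$ Put $a^*=\prod_{j\text{ odd}}a_j$. Since $a^*>1$, the number $|a|$ is not a square. By irreducibility it is not an $\ell$-th power for any odd prime $\ell\mid n$. So $|a|^{1/n}$ has order $n$ in $\R_{>0}/\Q_{>0}$. Consequently, for $m\neq m'$, the ratio $\lambda_m^2/\lambda_{m'}^2$ is rational only when $m-m'=\pm n/2$. In that case it has the form $\prod_{j\text{ odd}}a_j^{\pm1}$, so that in lowest terms the product of its numerator and denominator is $a^*$.

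Let $a'$ be a radicand with $\sh(K_{a'})=\sh(K_a)$, and let $\omega_i'$ and $\lambda_i'$ be the quantities attached to $a'$. Let $y_i\in A_{K_a}^\perp$ be the image of $\omega'_i$ under a similarity. Applying Lemma \ref{per} to both fields, we can write
$$y_i=\frac1n\sum_mk_{im}\omega_m,\qquad\omega_m=\frac1n\sum_ik'_{mi}y_i,\qquad k_{im},k'_{mi}\in\Z.$$
Both bases are orthogonal, so computing $\langle y_i,\omega_m\rangle$ in two ways gives
$$k_{im}\lambda_m^2=k'_{mi}\langle y_i,y_i\rangle.$$
In particular $k_{im}k'_{mi}\geq0$. Also $\sum_mk_{im}k'_{mi}=n^2$, because the two transition matrices are inverse to each other. So if $k_{im}\neq0$, then $\lambda_m^2/\langle y_i,y_i\rangle$ is a quotient of two positive integers whose product is at most $n^2$.

If $k_{im}$ and $k_{im'}$ were both non-zero for some $m\neq m'$, then $\lambda_m^2/\lambda_{m'}^2$ would be a quotient of two positive integers whose product is at most $n^4$. This contradicts $a^*>n^4$. Hence the $y_i$ are rational multiples of the $\omega_m$, taken in some order.

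It follows that the ratios $\lambda'_i/\lambda'_{i'}$ and the ratios $\lambda_m/\lambda_{m'}$ generate the same subgroup of $\R_{>0}/\Q_{>0}$. These subgroups are generated by $|a'|^{1/n}$ and by $|a|^{1/n}$ respectively. So $|a'|=|a|^mx^n$ for some $m\in U$ and $x\in\Q$. As $m$ is odd, $a'=(\pm a)^mx^n$. Therefore $K_{a'}$ is isomorphic to $K_a$ or to $K_{-a}$.\hfill$\square$

\end{document}
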